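\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\title{The Integral Springer Theorem with Congruence Conditions\\ over One-Dimensional Pr\"ufer Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a Pr\"ufer domain of dimension one, of any characteristic, and let $S$ be its integral closure in an extension of odd degree of its fraction field. Let $M$ and $N$ be non-degenerate quadratic lattices over $R$, with $M$ isotropic of rank at least $3$. We prove that if $N$ has an embedding into $M$ over $S$ satisfying a congruence condition defined over $R$, then it has one over $R$ satisfying the same condition. The statement fails in dimension two, and among Noetherian domains it characterizes Dedekind domains. We also obtain a Springer theorem for inhomogeneous indefinite quadratic equations over global fields. The main tool is a norm principle for integral spinor norms over arbitrary complete non-archimedean fields.
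\end{abstract}

\section{Introduction}

Springer's theorem \cite{Spr}, \cite[Corollary 18.5]{EKM} says that a quadratic form over a field has a nontrivial zero as soon as it has one in an extension of odd degree. Consequently, such an extension does not affect whether one quadratic space embeds in another.

The corresponding problem for lattices over number fields goes back to Earnest and Hsia \cite{EH}. Xu \cite{Xu} conjectured that embeddings into indefinite lattices of rank at least $3$ descend, and He \cite{He} proved this using Beli's dyadic theory (see \cite{Be1,Be2}). Definite lattices give counterexamples \cite{DKKY}. The isotropy of nonsingular forms over semilocal rings is treated in \cite{GN}. The work closest to ours is that of Hu, Liu and Xu \cite[Theorem 1.2]{HLX}. They proved that embeddings into an isotropic lattice of rank at least $3$ descend over every Dedekind domain containing $1/2$.

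We extend their theorem in two directions: we prescribe the congruence class of the embedding, and we drop the Noetherian hypothesis. Let $R$ be a domain with fraction field $F$, of any characteristic. A \emph{lattice} on a quadratic $F$-space $V$ is a finitely generated projective $R$-submodule spanning $V$. A \emph{representation} is a linear map preserving the quadratic forms, and an \emph{embedding} is an injective representation.

\begin{ques}\label{ques}
Let $M$ and $N$ be lattices on quadratic spaces $(V,Q)$ and $(W,q)$, and let $\lambda:W\to V$ be any $F$-linear map. Let $E/F$ have odd degree, and let $S$ be the integral closure of $R$ in $E$. Suppose that some embedding $\psi:W_E\to V_E$ satisfies $(\psi-\lambda)(N)\subseteq M_S$. Is there an embedding $\phi:W\to V$ with $(\phi-\lambda)(N)\subseteq M$?
\end{ques}

The question of \cite{HLX} is the case $\lambda=0$. Taking $\lambda\in\mathrm{Hom}(N,M)$ and replacing $M$ by $\mathfrak aM$, one asks for embeddings $N\to M$ congruent to $\lambda$ modulo an invertible ideal $\mathfrak a$.

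Recall that a Pr\"ufer domain is a domain whose localizations at primes are valuation rings. The Noetherian ones are the Dedekind domains (including fields).

\begin{thm}\label{main}
Let $R$ be a Pr\"ufer domain of Krull dimension at most $1$. Let $V$ be non-degenerate of dimension at least $2$. If $\operatorname{char}F=2$ and $\dim V$ is odd, assume that $W$ is non-degenerate too. Then Question \ref{ques} has a positive answer in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ is isotropic and $\dim V\ge3$;
\item[(b)] $R$ is a Dedekind domain and $\mathbf{Spin}(V)$ satisfies strong approximation over $R$;
\item[(c)] $R$ is semilocal.
\end{enumerate}
\end{thm}

Congruence conditions give access to inhomogeneous equations (compare \cite{CO}). The following consequence is not covered by \cite{Xu,He,HLX}, even for $R=\mathbb Z$.

\begin{coro}\label{poly}
Let $R$ be the ring of $T$-integers of a global field $F$, where $T$ is a nonempty finite set of places containing the archimedean ones. Let $h$ be a quadratic polynomial over $F$ in $m\ge3$ variables. Suppose that its quadratic part has non-degenerate polar form and is isotropic at some place of $T$. If $h$ has a zero in $S^m$, with $S$ as in Question \ref{ques}, then it has a zero in $R^m$.
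\end{coro}

The Pr\"ufer hypothesis is essentially forced, already when $\lambda=0$.

\begin{thm}\label{converse}
Let $R$ be a domain over which Question \ref{ques} has a positive answer whenever $\lambda=0$, both spaces are non-degenerate, and $V$ is isotropic of dimension at least $3$. Then $R$ is integrally closed. Its localization at a maximal ideal $\fm$ is a valuation ring provided that this localization is Noetherian or that $R/\fm$ has an extension of odd degree $>1$.

In particular, a Noetherian domain has this property if and only if it is a Dedekind domain.
\end{thm}

\begin{remark}
(1) Theorem \ref{main}(a) fails for some Pr\"ufer domains of dimension $2$ (Example \ref{dim2}). We do not determine which Pr\"ufer domains of higher dimension satisfy it.

(2) Both conditions in (a) are needed, by the examples in \cite[\S5.3]{HLX}. Without them we still prove the statement up to spinor equivalence (Theorem \ref{spinor}).

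(3) Unlike a congruence condition, primitivity does not always descend (Example \ref{prim}).
\end{remark}

The plan of the proof is that of \cite{EH,Xu,He,HLX}: local descent, a norm principle for spinor norms, and strong approximation. Those papers carry out the two local steps with Jordan splittings or Beli's bases of norm generators. We need other arguments, since our valuations may be dyadic and non-discrete, with imperfect residue field and with defect, and since a congruence condition is present.

For local descent, we regard the graph of a representation as a totally isotropic subspace on which one Pl\"ucker coordinate is a unit. For the norm principle, we apply elimination to Wall's form of an isometry \cite{Wall}. This gives generators for the group of spinor norms, in the spirit of Kneser's non-dyadic formula \cite{Kn56}. We then compute their norms in quadratic extensions and in extensions of odd degree.

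Local descent is proved in \S\ref{sec2} and the norm principle in \S\ref{sec3}. They are combined in \S\ref{sec4}. The results stated above are deduced in \S\ref{sec5}, which ends with the examples.

\medskip
\noindent{\bf Notation and terminology.}
We write $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and $V^\perp$ for the radical of $B$. The space $V$ is \emph{non-degenerate} if $V^\perp=0$ or $V^\perp$ is a line on which $Q\ne0$. The second case occurs only in characteristic $2$ and odd dimension. A vector $x$, possibly zero, is \emph{isotropic} if $Q(x)=0$. A tuple is \emph{totally isotropic} if $Q$ vanishes on its span. A representation $\phi:W\to V$ is \emph{regular} if $\phi^{-1}(V^\perp)=0$. By Witt's theorem \cite[Theorem 8.3]{EKM}, two regular representations differ by an element of $\rO(V)$.

Let $V$ be non-degenerate and $F$ infinite. The Clifford group $\Gamma(V)$ consists of the homogeneous units $\gamma$ of the Clifford algebra with $\gamma V\gamma^{-1}=V$. It acts on $V$ by $\gamma\cdot x=(-1)^{\deg\gamma}\gamma x\gamma^{-1}$. An anisotropic vector $u$ acts as the reflection $\tau_u(x)=x-B(u,x)Q(u)^{-1}u$. Every element of $\Gamma(V)$ is a product of such vectors, and $\Gamma(V)\to\rO(V)$ is onto. Its kernel consists of $F^\times$ and the nonzero vectors of $V^\perp$ (see \cite{Kn02}). Writing $*$ for the anti-involution fixing $V$, we have the homomorphism
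\[
\theta:\Gamma(V)\to\Sigma(F):=\mathbb Z/2\times F^\times/(F^\times)^2,\qquad \theta(\gamma)=(\deg\gamma,\gamma\gamma^*).
\]
The group $\Sigma(F)$ has exponent $2$ and is written multiplicatively. For $E/F$ finite, put $\Nm(\varepsilon,a)=([E:F]\varepsilon,\Nm_{E/F}a)$. We use Knebusch's norm principle \cite{Kne}, \cite[\S18]{EKM} in the following form.

\smallskip
\noindent(K) \emph{If $U\subseteq V$ is a subspace and $x\in U_E$ is anisotropic, then $\Nm\,\theta(x)$ is a product of elements $\theta(u)$ with $u\in U$ anisotropic.}

\smallskip
\noindent The usual statement omits the factor $\mathbb Z/2$. Applying it to $aQ|_U$, where $a$ is a nonzero value of $Q|_U$, gives the parity as well.

\section{The integral Springer theorem over complete fields}\label{sec2}

In \S\S\ref{sec2} and \ref{sec3}, $F$ is complete for a nontrivial non-archimedean real absolute value, and $R$ is its valuation ring. We denote by $E$ a finite extension of $F$, with valuation ring $S$. In this section $V$ may be degenerate.

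\subsection{Decomposition into pure vectors}

By a \emph{norm} on $V$ we mean a function $\alpha(\sum x_ie_i)=\max a_i|x_i|$, where $(e_i)$ is a basis and $a_i>0$. The same formula extends $\alpha$ to $V_E$. We call $(e_i)$ a \emph{splitting basis}. If $v=\sum x_ie_i\in V$ is nonzero and $\alpha(v)=a_j|x_j|$, then exchanging $e_j$ for $v$ gives another splitting basis, over $F$ and over $E$. A vector of $V_E$ is \emph{pure} if it has the form $sv$ with $s\in E$ and $v\in V$.

Fix a norm $\alpha$ and a real number $\mu>0$, and put
\[
\nu(x)=\max\{\alpha(x),(|Q(x)|/\mu)^{1/2}\}\qquad(x\in V_E).
\]
The pair $(\alpha,\mu)$ is \emph{admissible} if $|B(e,f)|\le\mu\alpha(e)\alpha(f)$ for all nonzero isotropic $e,f\in V$. It is \emph{strictly admissible} if all these inequalities are strict.

Call $v\in V$ \emph{small} if $|Q(v)|<\mu\alpha(v)^2$. Call a subspace of $V$ \emph{large} if it contains no small vector. A large subspace is anisotropic, and $|Q|=\mu\nu^2$ on it. Choose a splitting basis with as many small vectors as possible, and write
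\begin{equation}\label{dec}
V=V_0\oplus V_1,
\end{equation}
where $V_1$ is spanned by the small basis vectors and $V_0$ by the others. The exchange property shows that $V_0$ is large.

\begin{lemma}\label{hensel}
Let $u,v\in V$ and $a,b>0$ satisfy $\nu(u)\le a$, $\nu(v)\le b$, $|B(u,v)|\ge\mu ab$ and $|B(u,v)|^2>|Q(u)Q(v)|$. Then there are isotropic $e,f\in V$ with $\alpha(e)\le a$, $\alpha(f)\le b$ and $|B(e,f)|=|B(u,v)|$.
\end{lemma}
\begin{proof}
By Hensel's lemma, $Q(u+sv)=0$ has a root $s\in F$ with $|s|=|Q(u)/B(u,v)|\le a/b$. Put $e=u+sv$. Then $B(e,v)=B(u,v)+2sQ(v)$ has the same absolute value as $B(u,v)$. Take $f=v-Q(v)B(e,v)^{-1}e$.
\end{proof}

\begin{coro}\label{cs}
\begin{enumerate}
\item[(1)] If $V$ is anisotropic, then $|B(u,v)|^2\le|Q(u)Q(v)|$ for $u,v\in V$.
\item[(2)] If $(\alpha,\mu)$ is admissible, then $|B(x,y)|\le\mu\nu(x)\nu(y)$ for pure $x,y$.
\item[(3)] If $(\alpha,\mu)$ is strictly admissible, then $|B(x,y)|<\mu$ for pure $x,y$ with $\nu(x),\nu(y)\le1$ and $|Q(x)|<\mu$.
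\end{enumerate}
\end{coro}
\begin{proof}
Apply Lemma \ref{hensel} to a counterexample. For (1), take $\mu$ very small, $a=\nu(u)$ and $b=\nu(v)$. For (2) and (3), write $x=su$ and $y=tv$, and take $(a,b)=(\nu(u),\nu(v))$ and $(a,b)=(|s|^{-1},|t|^{-1})$ respectively.
\end{proof}

\begin{lemma}\label{aniso}
If $V$ is anisotropic and $[E:F]$ is odd, then every $x\in V_E$ is a sum of pure vectors $x_i$ with $|Q(x_i)|\le|Q(x)|$.
\end{lemma}
\begin{proof}
By Springer's theorem, Corollary \ref{cs}(1) holds in $V_E$. If $|2|=1$, decompose $x=\sum x_i$ along an orthogonal basis of $V$. Then $|Q(x_i)|^2=|B(x_i,x)|^2\le|Q(x_i)Q(x)|$.

Suppose that the residue field $k$ has characteristic $2$. By Ostrowski's lemma the defect of $E/F$ is a power of $2$, so it is $1$. Hence $E$ has a basis $(\pi_i\omega_j)$, where the $|\pi_i|$ represent $|E^\times|/|F^\times|$ and the $\omega_j$ lift a basis of the residue field $k_E$ over $k$. Write $x=\sum_i\pi_iy_i$ with $y_i=\sum_j\omega_jv_{ij}$ and $v_{ij}\in V$.

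We claim that $|Q(y_i)|=\max_j|Q(v_{ij})|$. Assume $y_i\neq0$, and let $c$ be a value $Q(v_{ij})$ attaining the maximum. By Corollary \ref{cs}(1), the form $t\mapsto c^{-1}Q(\sum_jt_jv_{ij})$ is integral, and every zero of its reduction lies in the radical of that reduction. So these zeros form a proper $k$-subspace $Z$, with anisotropic quotient. By Springer's theorem the zeros over $k_E$ form $Z\otimes k_E$. This space does not contain $(\bar\omega_j)$, whose coordinates are linearly independent over $k$. The claim follows.

Since $|E^\times|/|F^\times|$ has odd order, the nonzero numbers $|Q(\pi_iy_i)|$ are distinct. Corollary \ref{cs}(1) now gives $|Q(x)|=\max_i|Q(\pi_iy_i)|=\max_{i,j}|Q(\pi_i\omega_jv_{ij})|$.
\end{proof}

\begin{prop}\label{pure}
Let $[E:F]$ be odd and $(\alpha,\mu)$ admissible. Then every $x\in V_E$ is a sum of pure vectors $x_i$ with $\nu(x_i)\le\nu(x)$. If $(\alpha,\mu)$ is strictly admissible, $\nu(x)\le1$ and $|Q(x)|<\mu$, then we can also arrange that $|Q(x_i)|<\mu$.
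\end{prop}
\begin{proof}
Write $x=x'+x''$ according to \eqref{dec}. Decompose $x'$ by Lemma \ref{aniso}, and decompose $x''$ along the small basis vectors. Define $t\ge0$ by $|Q(x')|=\mu t^2$. The summands of $x'$ have $\nu\le t$, and those of $x''$ have $\nu\le\alpha(x)$. By Corollary \ref{cs}(2),
\[
|B(x',x'')|\le\mu t\alpha(x),\qquad |Q(x'')|\le\mu\alpha(x)^2.
\]
So either $t\le\alpha(x)$ or $|Q(x)|=\mu t^2$. In both cases $t\le\nu(x)$.

Under the additional hypotheses, the summands of $x''$ have $|Q|<\mu$. Corollary \ref{cs}(3) gives $|B(x',x'')|<\mu$ and $|Q(x'')|<\mu$. Hence $|Q(x')|<\mu$.
\end{proof}

\subsection{Descent of totally isotropic subspaces}

For a lattice $L$, let $I_n(L)$ be the set of products $u_1\wedge\dots\wedge u_n$ of totally isotropic $n$-tuples in $L$.

\begin{thm}\label{wedge}
Let $[E:F]$ be odd, let $L$ be a lattice on $V$, and let $\ell:\bigwedge^nL\to R$ be linear. If $\ell$ takes a unit value on $I_n(L_S)$, then it takes a unit value on $I_n(L)$.
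\end{thm}
\begin{proof}
Let $\alpha$ be the maximum norm in a basis of $L$, and put
\[
c(L)=\sup\{|B(e,f)|: e,f\in L\text{ isotropic}\}.
\]
Then $(\alpha,\mu)$ is admissible exactly when $\mu\ge c(L)$. We prove the assertion by induction on $n$ for all linear forms $\ell$ on $\bigwedge^nV$ such that, for some positive $\mu\ge c(L)$,
\begin{equation}\label{bound}
|\ell(x_1\wedge\dots\wedge x_n)|\le\nu(x_1)\cdots\nu(x_n)\qquad(x_i\in V).
\end{equation}
This includes the forms in the statement. The case $n=0$ is trivial. Let $\xi=u_1\wedge\dots\wedge u_n\in I_n(L_S)$ satisfy $|\ell(\xi)|=1$.

If $c(L)=0$, the isotropic vectors of $V$ form a subspace $Z$. It lies in $V^\perp$, since an isotropic vector outside $V^\perp$ belongs to a hyperbolic plane. The quotient $V/Z$ is anisotropic, so $u_i\in(Z\cap L)_S$ by Springer's theorem. Hence $\ell$ is a unit on the product of some $n$ basis vectors of $Z\cap L$.

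Now let $c(L)>0$. Lowering $\mu$, or passing to a sublattice of any rank, can only increase $\nu$. Both operations therefore preserve \eqref{bound}, and we take $\mu=c(L)$.

\smallskip
\noindent{\bf Step 1.} \emph{We may assume that the supremum $c(L)$ is attained.}

If it is not, then $|F^\times|$ is dense in $\mathbb R_{>0}$ and $(\alpha,\mu)$ is strictly admissible. By Proposition \ref{pure}, each $u_i$ is a sum of pure vectors of $L_S$ with $|Q|<\mu$. By density, each of these is an $S$-multiple of a vector of $L$ with $|Q|<\mu$. Let $L'$ be generated by the finitely many vectors of $L$ so obtained. Corollary \ref{cs}(3) gives $\sup|Q(L')|<\mu$.

Choose isotropic $e,f\in L$ with $|B(e,f)|>\sup|Q(L')|$, and put $L''=L'+Re+Rf$. After possibly interchanging $e$ and $f$, we have $\sup|Q(L'')|=|B(e,w)|$ for some $w\in L''$. The isotropic vectors $e$ and $w-Q(w)B(e,w)^{-1}e$ lie in $L''$ and attain $c(L'')$. Since $u_i\in L''_S$, we may replace $L$ by $L''$ and $\mu$ by $c(L'')$.

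\smallskip
\noindent{\bf Step 2.} \emph{The shape of $\xi$.}

After scaling $Q$, we have $\mu=1$ and isotropic $e,f\in L$ with $B(e,f)=1$. By Proposition \ref{pure}, the inequalities \eqref{bound} and $|B(x,y)|\le\nu(x)\nu(y)$ hold throughout $V_E$. Put $K=L\cap\{e,f\}^\perp$, so that $c(K)\le1$. Since $B(u_i,e),B(u_i,f)\in S$, we can write
\[
u_i=a_ie+b_if+k_i,\qquad a_i,b_i\in S,\quad k_i\in K_S,\quad \nu(k_i)\le1.
\]
Acting by $\mathrm{SL}_n(S)$, we may assume $a_2=\dots=a_n=0$. Then $\eta=k_2\wedge\dots\wedge k_n$ lies in $I_{n-1}(K_S)$, and $a_1b_i=-B(k_1,k_i)$ for $i\ge2$.

Give $e$, $FK$ and $f$ the weights $1$, $0$ and $-1$, and write $\xi=\xi_++\xi_0+\xi_-$ accordingly. If $\iota_v$ denotes contraction with $B(v,\cdot)$, then
\begin{equation}\label{shape}
\xi_+=a_1e\wedge\eta,\qquad \xi_0=k_1\wedge\eta-e\wedge f\wedge\iota_{k_1}\eta.
\end{equation}
By symmetry, $\xi_-$ has the same form as $\xi_+$, with $f$ in place of $e$. The same computation over $R$ shows that $\xi'_\pm\in I_n(L)$ for all $\xi'\in I_n(L)$. It therefore suffices to find $\xi'\in I_n(L)$ such that $\ell$ is a unit on one of its three components: $\ell$ is then a unit on one of $\xi'_+,\xi'_-,\xi'$.

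\smallskip
\noindent{\bf Step 3.} \emph{Induction.}

If $|\ell(\xi_+)|=1$, apply the induction hypothesis to $K$ and $\ell(e\wedge\cdot)$. The case $|\ell(\xi_-)|=1$ is symmetric. Otherwise $|\Phi(k_1,\eta)|=1$, where
\[
\Phi(v,\zeta)=\ell(v\wedge\zeta-e\wedge f\wedge\iota_v\zeta).
\]
This is a multilinear form on $EK$, bounded by the product of the values of $\nu$ on its arguments. Proposition \ref{pure}, applied in $FK$, gives a pure vector $sv$ with $|\Phi(sv,\eta)|=1$ and $\nu(sv)\le1$. Necessarily $|s|\nu(v)=1$. Now $\nu(v)^2\in|F^\times|$, and $|E^\times|/|F^\times|$ has odd order, so $|s|\in|F^\times|$. We may thus assume that $v\in K$, $\nu(v)=1$ and $|\Phi(v,\eta)|=1$.

By induction there is a totally isotropic tuple $z_2,\dots,z_n$ in $K$ with $|\Phi(v,z_2\wedge\dots\wedge z_n)|=1$. The vectors
\[
e+v-Q(v)f,\qquad z_i-B(v,z_i)f\quad(2\le i\le n)
\]
form a totally isotropic tuple in $L$. By \eqref{shape}, their product $\xi'$ satisfies $|\ell(\xi'_0)|=1$.
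\end{proof}

\begin{coro}\label{local}
Let $[E:F]$ be odd, and let $M,N,\lambda$ be as in Question \ref{ques}. If a representation $\psi:W_E\to V_E$ satisfies $(\psi-\lambda)(N)\subseteq M_S$, then some representation $\phi:W\to V$ satisfies $(\phi-\lambda)(N)\subseteq M$.
\end{coro}
\begin{proof}
In $(V,Q)\perp(W,-q)$, take $L=\{(\lambda y+x,y):x\in M,\ y\in N\}$. Let $n=\dim W$, and let $\ell$ be the projection $\bigwedge^nL\to\bigwedge^nN\cong R$. The totally isotropic tuples on which $\ell$ is a unit are exactly the bases of the graphs $\{(\phi y,y):y\in N\}$ of the representations sought. Apply Theorem \ref{wedge}.
\end{proof}

\begin{coro}\label{field}
Let $k'/k$ be any field extension of odd degree, and let $U$ be a quadratic $k$-space. A linear form on $\bigwedge^nU$ which is nonzero on some totally isotropic tuple of $U_{k'}$ is nonzero on some totally isotropic tuple of $U$. Moreover, the existence of a representation between two quadratic $k$-spaces descends from $k'$ to $k$.
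\end{coro}
\begin{proof}
Apply the two preceding results to $k[[t]]\subseteq k'[[t]]$, and set $t=0$.
\end{proof}

\section{Transporters and integral spinor norms}\label{sec3}

In this section $V$ is non-degenerate of dimension at least $2$, and $M$ is a lattice on $V$. We let $N$ be any finitely generated $R$-submodule of $V$, not necessarily contained in $M$. Put
\[
X(M,N)=\{\gamma\in\Gamma(V):\gamma\cdot y-y\in M\text{ for all }y\in N\},\qquad\Theta(M,N)=\theta(X(M,N)).
\]
For $N\subseteq M$, the elements of $X(M,N)$ lift the inverses of the transporters of \cite{HSX,HLX}. From the definition,
\begin{equation}\label{shift}
X(M,N)=X(M,\sigma\cdot N)\,\sigma\qquad\text{for }\sigma\in X(M,N).
\end{equation}
Let $\|\cdot\|$ be the maximum norm in a basis of $M$, and put
\[
\beta(x)=\max_{y\in N}|B(x,y)|,\qquad\alpha_\mu(x)=\max\{\|x\|,\beta(x)/\mu\}\qquad(\mu>0).
\]
A matrix over a valuation ring can be diagonalized by row and column operations. Hence $\alpha_\mu$ is a norm, and its extension to $V_E$ is the norm attached to $(M_S,N_S)$.

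\subsection{Generators for the spinor norms of transporters}

Let $u,v\in V$ and $t\in F$, and put $\sigma=1+tuv$ and $D=1+tB(u,v)+t^2Q(u)Q(v)$. In the Clifford algebra,
\begin{equation}\label{comm}
\sigma\sigma^*=D,\qquad \sigma x-x\sigma=t\big(B(v,x)u-B(u,x)v\big)\quad(x\in V).
\end{equation}
If $D\neq0$, multiplying on the right by $\sigma^*/D$ shows that $\sigma\in\Gamma(V)$ and
\begin{equation}\label{act}
\sigma\cdot x-x=\frac{tB(v,x)}{D}\big((1+tB(u,v))u-tQ(u)v\big)-\frac{tB(u,x)}{D}\big(v+tQ(v)u\big).
\end{equation}

\begin{defn}
Let $\rho\in F^\times$. A \emph{move} for $(M,N)$ of \emph{level} $\rho$ is an element of $\Gamma(V)$ of one of the following types, where $u,v\in M$ and $\beta(u),\beta(v)\le|\rho|$:
\begin{enumerate}
\item[(I)] $u$, with $|Q(u)|=|\rho|$;
\item[(II)] $1+\rho^{-1}uv$, with $|Q(u)|,|Q(v)|,|B(u,v)|<|\rho|$.
\end{enumerate}
Its \emph{support} is $P=Ru$ or $P=Ru+Rv$ respectively.
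\end{defn}

By the reflection formula and \eqref{act}, a move $\sigma$ fixes the vectors orthogonal to $P$, and
\begin{equation}\label{supp}
B(P,x)\subseteq\rho R\quad\Longrightarrow\quad\sigma\cdot x-x\in P.
\end{equation}
In particular $\sigma\in X(M,N)$. The element $\sigma^*$ is a move with the same level and support, and it acts as $\sigma^{-1}$.

\begin{lemma}\label{hyp}
Let $e,f\in M$ be isotropic, with $c=B(e,f)\neq0$ and $\beta(e),\beta(f)\le|c|$. Then $\Theta(M,N)$ contains $(1,cs)$ and $(0,s)$ for all $s\in R^\times$. If $\beta(e)<|c|$, then $\Theta(M,N)=\Sigma(F)$.
\end{lemma}
\begin{proof}
Let $s\in F^\times$ satisfy $\beta(e)/|c|\le|s|\le1$. Then $e+sf$ is a move of level $cs$, and it carries $N$ into $N+Re+Rf$. The vector $e+f$ is a move for the latter module. By \eqref{shift}, both $(1,cs)$ and $(0,s)$ lie in $\Theta(M,N)$.

If $\beta(e)<|c|$, choose $\varpi\in F^\times$ with $\beta(e)/|c|\le|\varpi|<1$. Multiplying by powers of $\varpi^2$ and inverting if necessary, we can represent every square class by an $s$ with $|\varpi|\le|s|\le1$.
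\end{proof}

For sublattices over $p$-adic fields, the group property in the next result is due to Hsia, Shao and Xu \cite{HSX}.

\begin{prop}\label{group}
The set $\Theta(M,N)$ is the subgroup of $\Sigma(F)$ generated by the values of $\theta$ on moves.
\end{prop}
\begin{proof}
Let $A(N)$ be the set of these values. We first show that $\theta(\gamma)\in\langle A(N)\rangle$ for $\gamma\in X(M,N)$. Adding a sufficiently small multiple of $M$ to $N$ keeps $\gamma$ in $X(M,N)$ and can only shrink $A(N)$. So we may assume that $N$ spans $V$.

Put $\delta y=y-\gamma\cdot y$. Then $\delta N\subseteq M$ and
\[
Q(\delta y)=B(\delta y,y),\qquad B(\delta y,\delta z)=B(\delta y,z)+B(\delta z,y).
\]
In particular $\ker\delta$ is orthogonal to $\delta V$. We use induction on the rank of $\delta$. If $B(\delta N,N)=0$, then $\delta V$ is a totally isotropic subspace of $V^\perp$, so $\delta=0$. Then $\gamma$ is a scalar or a vector of $V^\perp$, and in the second case a scalar multiple of $\gamma$ is a move.

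Otherwise let $\rho$ generate the fractional ideal spanned by $B(\delta N,N)$. If $|Q(\delta y)|=|\rho|$ for some $y\in N$, put $\sigma=\delta y$. This is a move, and $\sigma\cdot y=\gamma\cdot y$. If there is no such $y$, then $|Q|$ and $|B|$ are less than $|\rho|$ on $\delta N$. In that case we may take $\rho=-B(\delta z,y)$ with $y,z\in N$, and we put $u=\delta y$, $v=\delta z$ and $\sigma=1+\rho^{-1}uv$. This is a move, and \eqref{comm} gives $\sigma y-y\sigma=-u\sigma$. So again $\sigma\cdot y=\gamma\cdot y$.

In both cases $y\notin\ker\delta$, and $\sigma$ fixes $\ker\delta$. Since $B(\delta N,\gamma\cdot N)\subseteq\rho R$, the element $\sigma^*$ is a move for $(M,\gamma\cdot N)$. Hence $\sigma^*\gamma\in X(M,N)$ by \eqref{shift}. This element fixes $y$ and $\ker\delta$, so the induction hypothesis applies to it.

For the reverse inclusion we may assume $\Theta(M,N)\ne\Sigma(F)$. We claim that $A(N)\subseteq A(\sigma\cdot N)$ for every move $\sigma$. Let $\sigma,\sigma'$ be moves of levels $\rho,\rho'$ and supports $P,P'$.
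\begin{itemize}
\item If $B(P,P')\subseteq\rho'R$, then $\sigma'$ is a move for $(M,\sigma\cdot N)$, because $\sigma\cdot N\subseteq N+P$.
\item If $B(P,P')\subseteq\rho R$, then $\sigma\cdot P'\subseteq M$ by \eqref{supp}. So $\sigma\sigma'\sigma^{-1}$ is a move for $(M,\sigma\cdot N)$.
\item Otherwise some $u\in P$ and $v\in P'$ satisfy $|B(u,v)|>\mu:=\max\{|\rho|,|\rho'|\}$. Lemma \ref{hensel}, with $\alpha=\alpha_\mu$ and $a=b=1$, and Lemma \ref{hyp} then give $\Theta(M,N)=\Sigma(F)$, which was excluded.
\end{itemize}
This proves the claim. By \eqref{shift} we have $\Theta(M,N)=\Theta(M,\sigma\cdot N)\theta(\sigma)$. Induction on $r$, for all $N$ simultaneously, now shows that every product of $r$ elements of $A(N)$ lies in $\Theta(M,N)$.
\end{proof}

\subsection{The norm principle}

Write $\Theta_F=\Theta(M,N)$ and $\Theta_E=\Theta(M_S,N_S)$. For $N\subseteq M$, norm principles of the following kind were proved in \cite{Xu,He} over $p$-adic fields and in \cite{HLX} over non-dyadic discretely valued fields.

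\begin{thm}\label{np}
For every finite extension $E/F$ we have $\Nm\,\Theta_E\subseteq\Theta_F$.
\end{thm}

We begin with some preparations. The group
\[
G=\{a\in E^\times:(0,\Nm_{E/F}a)\in\Theta_F\}
\]
is open in $E^\times$. Indeed, fix $u,v\in V$ with $B(u,v)\ne0$. For all small $t\in F$ we have $1+tuv\in X(M,N)$, and by Hensel's lemma the corresponding values $D$ fill a neighbourhood of $1$ in $F$.

Fix $\rho\in E^\times$, and use the notation of \S\ref{sec2} with $\mu=|\rho|$ and $\alpha=\alpha_\mu$. The support of a move for $(M_S,N_S)$ of level $\rho$ consists of vectors with $\nu\le1$. A nonzero vector $u$ of a large subspace satisfies $|Q(u)|\ge\mu\alpha(u)^2\ge\|u\|\beta(u)$, and so lies in $X(M,N)$. By (K),
\begin{equation}\label{large}
\Nm\,\theta(x)\in\Theta_F\quad\text{if $U\subseteq V$ is large and $x\in U_E$ is anisotropic.}
\end{equation}
For $x,y\in V_E$ put
\[
\Delta(x,y)=1+\frac{B(x,y)}\rho+\frac{Q(x)Q(y)}{\rho^2},\qquad x^y=\frac{x+\rho^{-1}Q(x)y}{\Delta(x,y)},
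\]
the latter when $\Delta(x,y)\ne0$. The function $\Delta$ is symmetric. Direct expansion gives two identities, familiar from the theory of Jordan pairs \cite{Loos}:
\begin{equation}\label{jordan}
Q\big(x+\rho^{-1}Q(x)y\big)=Q(x)\Delta(x,y),\qquad\Delta(x,y+z)=\Delta(x,y)\Delta(x^y,z).
\end{equation}

In the next two lemmas, $(\alpha,\mu)$ is assumed strictly admissible. Let $\cL$ be the $S$-module generated by the pure vectors with $\nu\le1$. Let $\cJ$ be the submodule generated by those among them with $|Q|<\mu$. By Corollary \ref{cs}, we have $\nu\le1$ on $\cL$, and
\begin{equation}\label{J}
|Q(x)|<\mu,\quad|B(x,y)|<\mu\qquad(x\in\cJ,\ y\in\cL).
\end{equation}
If $x,y\in\cL$ and $\Delta(x,y)$ is a unit, then $x^y\in\cL$.

\begin{lemma}\label{unip}
For $x\in\cJ$ and $y\in\cL$ we have $\Delta(x,y)\in G$.
\end{lemma}
\begin{proof}
First let $x=s_1u$ and $y=s_2v$ be pure and nonzero. Put $t=s_1s_2/\rho$, $b=B(u,v)$, $c=Q(u)Q(v)$ and $\kappa=\max\{|b|,|c|^{1/2}\}$. Then
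\[
|t|\kappa<1,\qquad\mu|t|\nu(u)\nu(v)\le1.
\]
Let $C=F[z]/(z^2-bz+c)$. The element $\Delta(x,y)$ is the norm of $1+tz$ from $C_E$ to $E$. The norm of $1+tz$ from $C_E$ to $C$ is $1+\sum_{k\ge1}e_kz^k$, with $e_k\in F$ and $|e_k|\le|t|^k$. Also $z^k=a_k+b_kz$ with $|a_k|\le\kappa^k$ and $|b_k|\le\kappa^{k-1}$. So this second norm equals $a(1+t'z)$ with $a\in R^\times$, $t'\in F$ and $|t'|\le|t|$. By transitivity of norms,
\[
(0,\Nm_{E/F}\Delta(x,y))=\theta(1+t'uv).
\]
Apply \eqref{act} to $1+t'uv$. Here $D$ is a unit, and the two vectors in large parentheses have $\|\cdot\|$ at most $\nu(u)$ and $\nu(v)$ respectively. Since $\beta\le\mu\nu$ and $\mu|t'|\nu(u)\nu(v)\le1$, we get $1+t'uv\in X(M,N)$. This settles the pure case.

Call a submodule $\mathcal I\subseteq\cJ$ \emph{good} if $\Delta(\mathcal I,\cL)\subseteq G$. Suppose that $\mathcal I$ is generated by pure vectors, that $\mathcal I'$ is good, and that $x^y-x\in\mathcal I'$ for all $x\in\mathcal I$ and $y\in\cL$. Then $\mathcal I$ is good. Indeed, \eqref{jordan} gives
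\begin{align*}
\Delta(x+x',y)&=\Delta(x,y)\,\Delta(x',y^x),\\
\Delta(x,y+y')&=\Delta(x,y)\,\Delta(x,y')\,\Delta(x^y-x,(y')^x).
\end{align*}
The first identity reduces us to pure $x$, and the second then reduces us to pure $y$.

Let $\varpi$ lie in the maximal ideal $\fm_S$ of $S$. For $x\in\varpi\cL$ we have $x^y-x\in\varpi^2\cL$. So $\varpi\cL$ is good if $\varpi^2\cL$ is. Since $G$ is open, $\varpi^{2^k}\cL$ is good for large $k$. Hence $\fm_S\cL=\bigcup_\varpi\varpi\cL$ is good. Finally, $x^y-x\in\fm_S\cL$ for $x\in\cJ$ by \eqref{J}, so $\cJ$ is good.
\end{proof}

\begin{lemma}\label{inL}
If a move $\sigma$ for $(M_S,N_S)$ of level $\rho$ has support in $\cL$, then $\Nm\,\theta(\sigma)\in\Theta_F$.
\end{lemma}
\begin{proof}
For $u\in\cL$, write $u=u_0+u_1$ according to \eqref{dec}. Since $\alpha(u)\le1$, we have $u_1\in\cJ$, and hence $u_0\in\cL$.

If $\sigma=u$, then $|Q(u_0)|=\mu$ by \eqref{J}, and $Q(u)=Q(u_0)\,\Delta(u_1,\rho Q(u_0)^{-1}u_0)$. Apply \eqref{large} and Lemma \ref{unip}.

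If $\sigma=1+\rho^{-1}uv$, then $\Delta(u_0,v)$ and $\Delta(u_0,v_0)$ are units by \eqref{J}, and
\[
\Delta(u,v)=\Delta(u_0,v_0)\,\Delta(v_1,u_0^{v_0})\,\Delta(u_1,v^{u_0}).
\]
The last two factors lie in $G$ by Lemma \ref{unip}. The first is $1$ if $V_0=0$. Otherwise, since $G$ is open, we may perturb $u_0$ in $(V_0)_E$ to make it anisotropic. Then $\Delta(u_0,v_0)\in G$ by \eqref{large} and the first identity of \eqref{jordan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{np}]
Suppose first that $[E:F]$ is odd or equal to $2$. By Proposition \ref{group}, it suffices to treat $\theta(\sigma)$ for a move $\sigma$ for $(M_S,N_S)$, of level $\rho$ say.

\smallskip
\noindent{\bf Case 1.} \emph{$(\alpha,\mu)$ is not strictly admissible.}

There are isotropic $e,f\in V$ with $\|e\|=\|f\|=1$ such that $c=B(e,f)$ satisfies $|c|\ge\mu\alpha(e)\alpha(f)$. Thus $|c|$ is at least each of $\mu$, $\beta(e)$, $\beta(f)$ and $\beta(e)\beta(f)/\mu$. If $\beta(e)<|c|$ or $\beta(f)<|c|$, then $\Theta_F=\Sigma(F)$ by Lemma \ref{hyp}. Otherwise $|c|=\mu$, so $\theta(\sigma)$ is $(1,cs)$ or $(0,s)$ with $s\in S^\times$. Its norm lies in $\Theta_F$, again by Lemma \ref{hyp}.

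\smallskip
\noindent{\bf Case 2.} \emph{$(\alpha,\mu)$ is strictly admissible and $[E:F]$ is odd.}

The support of $\sigma$ lies in $\cL$ by Proposition \ref{pure}, and Lemma \ref{inL} applies.

\smallskip
\noindent{\bf Case 3.} \emph{$(\alpha,\mu)$ is strictly admissible and $[E:F]=2$.}

We claim that $\Nm\,\theta(x)\in\Theta_F$ for every anisotropic $x\notin\cL$ with $\nu(x)\le1$. The vector $x$ lies in $U_E$ for some plane $U\subseteq V$, and by \eqref{large} it is enough to show that $U$ is large. Suppose that $w\in U$ is small, and exchange it into a splitting basis of $V$. Write $x=x'+x''$, where $x''$ is the component along $w$. The other basis vectors span a hyperplane meeting $U$ in a line, so $x'$ is pure. We have $\alpha(x')\le1$ and $\nu(x'')\le1$. If $\nu(x')>1$, Corollary \ref{cs}(2) gives $|Q(x)|=\mu\nu(x')^2>\mu$, which is false. Hence $x\in\cL$, a contradiction. This proves the claim.

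The claim and Lemma \ref{inL} cover all moves of type (I). Let $\sigma=1+\rho^{-1}uv$. Since $G$ is open, we may perturb $u$ and $v$ to make them anisotropic. By Lemma \ref{inL} we may then assume $Su+Sv\not\subseteq\cL$. Put
\[
\tilde u=u+\rho^{-1}Q(u)v,\qquad\tilde v=v+\rho^{-1}Q(v)u.
\]
Either of $u,\tilde u$ together with either of $v,\tilde v$ generates $Su+Sv$. So $u,\tilde u$ both lie outside $\cL$, or $v,\tilde v$ both do. Since $\Delta(u,v)=Q(\tilde u)/Q(u)=Q(\tilde v)/Q(v)$, the claim gives $\Delta(u,v)\in G$.

\smallskip
It remains to treat arbitrary degrees. The assertion is transitive in towers, and a purely inseparable extension is a tower of extensions of prime degree. So we may assume $E/F$ separable. Let $F'$ be the fixed field of a Sylow $2$-subgroup of the Galois group of a normal closure. Then $[F':F]$ is odd, and $E\otimes_FF'=\prod E_i$, where each $E_i/F'$ is a tower of quadratic extensions. For $a\in\Theta_E$, the image of $\Nm_{E/F}a$ in $\Sigma(F')$ is $\prod_i\Nm_{E_i/F'}a$, which lies in $\Theta_{F'}$. Its norm to $F$ therefore lies in $\Theta_F$. This norm equals $\Nm_{E/F}a$, because $[F':F]$ is odd.
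\end{proof}

\section{Global theory}\label{sec4}

We now assume the hypotheses of Theorem \ref{main}, but none of (a), (b), (c). Let $\psi$ be as in Question \ref{ques}.

For a nonzero prime $\fp$, the localization $R_{(\fp)}$ is a valuation ring of rank one. We write $R_\fp,F_\fp,M_\fp,N_\fp,V_\fp$ for the completions. Let $E_1,\dots,E_r$ be the composition factors of $E\otimes_FF_\fp$ as a module over itself, listed with multiplicity. They are finite field extensions of $F_\fp$, and $S$ maps into their valuation rings. Moreover,
\begin{equation}\label{prod}
[E:F]=\sum_j[E_j:F_\fp],\qquad\Nm_{E/F}a=\prod_j\Nm_{E_j/F_\fp}a\quad(a\in E).
\end{equation}

\subsection{Rational and local embeddings}

\begin{lemma}\label{deform}
Let $k\supseteq F$ be a field and $\phi:W_k\to V_k$ a representation. Suppose that a regular representation $\chi$ exists over an extension of $k$ of odd degree. Then there is a linear map $\delta:W_k\to V_k$ such that $\phi+t\delta$ is a regular representation for all $t\in k^\times$.
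\end{lemma}
\begin{proof}
Write $W_k=W_0\oplus W_1$ with $W_1=\phi^{-1}(V_k^\perp)$. Then $W_1\subseteq W_k^\perp$. By Witt's theorem we may assume $\chi=\phi$ on $W_0$. Let $y_1,\dots,y_j$ be a basis of $W_1$. The vectors $\chi y_i-\phi y_i$ are orthogonal to $\phi W_0$. They form a totally isotropic tuple, since $Q(\chi y-\phi y)=2q(y)=0$ for $y$ in the span of the $y_i$. They are linearly independent modulo $\phi W_0+V_k^\perp$, since $\chi$ is regular.

By Corollary \ref{field}, applied in $(\phi W_0)^\perp$, there are $x_1,\dots,x_j\in V_k$ with the same three properties. Define $\delta$ by $\delta W_0=0$ and $\delta y_i=x_i$.
\end{proof}

\begin{prop}\label{orbit}
There is an embedding $\phi:W\to V$ with $\psi\in\rO(V_E)\phi$. For every nonzero prime $\fp$, there is $\phi_\fp\in\rO(V_\fp)\phi$ with $(\phi_\fp-\lambda)(N)\subseteq M_\fp$.
\end{prop}
\begin{proof}
Corollary \ref{field} gives a representation $\phi$ over $F$. By \eqref{prod} some $[E_j:F_\fp]$ is odd, so Corollary \ref{local} gives a representation $\phi_\fp$ satisfying the congruence.

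If $\psi$ is regular, Lemma \ref{deform} lets us make $\phi$ regular. Applying it again over $F_\fp$, with $t$ small, we make $\phi_\fp$ regular and keep the congruence. Witt's theorem finishes this case.

Otherwise $V^\perp\ne0$, since $\psi$ is injective, and so $W$ is non-degenerate. As $\psi^{-1}(V_E^\perp)\subseteq W_E^\perp$, we have $W^\perp=Fy_0$, and $x_0=\psi y_0$ spans $V_E^\perp$. Since $Q(x_0)\in F^\times$ and $[E:F]$ is odd, $x_0$ lies in $V$. Redefine $\phi(y_0)=\phi_\fp(y_0)=x_0$, leaving $\phi$ unchanged on a complement of $Fy_0$ in $W$, and $\phi_\fp$ unchanged on a complement of $N_\fp\cap F_\fp y_0$ in $N_\fp$. These maps are still representations. The congruence on $N_\fp\cap F_\fp y_0$ is inherited from $\psi$. All three maps are regular on a complement of $y_0$, and every isometry fixes $x_0$. So Witt's theorem applies again.
\end{proof}

\subsection{Descent up to spinor equivalence}

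The next result extends the theorem on spinor genera in \cite[\S5.2]{HLX}.

\begin{thm}\label{spinor}
There is an embedding $\phi:W\to V$ with the following property. For every nonzero prime $\fp$, some $\gamma_\fp\in\Gamma(V_\fp)$ satisfies
\[
\theta(\gamma_\fp)=1,\qquad(\gamma_\fp\cdot\phi-\lambda)(N)\subseteq M_\fp.
\]
\end{thm}
\begin{proof}
Take $\phi$ and $\phi_\fp$ from Proposition \ref{orbit}. We may assume that $R$ is not a field, so $F$ is infinite. Write $\psi=g\cdot\phi$ with $g\in\Gamma(V_E)$. By (K), $\Nm\,\theta(g)=\theta(g_0)$ for some $g_0\in\Gamma(V)$. Replace $\phi$ by $g_0\cdot\phi$ and $g$ by $gg_0^{-1}$. Since $[E:F]$ is odd, we now have $\Nm\,\theta(g)=1$.

Fix $\fp$. Write $\phi_\fp=h\cdot\phi$ with $h\in\Gamma(V_\fp)$, and put $N'=\phi_\fp(N_\fp)$. Both $\psi=gh^{-1}\cdot\phi_\fp$ and $\phi_\fp$ are congruent to $\lambda$. Hence $gh^{-1}\in X(M_{S_j},N'_{S_j})$, where $S_j$ is the valuation ring of $E_j$. By Theorem \ref{np} and \eqref{prod}, the group $\Theta(M_\fp,N')$ contains
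\[
\prod_j\Nm_{E_j/F_\fp}\theta(gh^{-1})=\Nm\,\theta(g)\cdot\theta(h)^{-[E:F]}=\theta(h).
\]
Choose $h'\in X(M_\fp,N')$ with $\theta(h')=\theta(h)$, and put $\gamma_\fp=h'h$.
\end{proof}

\section{Proofs of the main results and some examples}\label{sec5}

\subsection{Proof of Theorem \ref{main}}

The following lemma goes back to Eichler \cite{Ei}. We include a proof that covers every characteristic.

Let $V$ be non-degenerate and isotropic of dimension at least $3$, over an infinite field. Write $V=(Fe+Ff)\perp V'$, with $e,f$ isotropic and $B(e,f)=1$. For $v\in V'$ define an isometry $T_v$ by
\[
e\mapsto e+v-Q(v)f,\qquad f\mapsto f,\qquad x\mapsto x-B(x,v)f\quad(x\in V').
\]
Define $T'_v$ by interchanging $e$ and $f$. Let $\cE$ be the group generated by all these maps. Note that $T_0=1$ and $T_v^{-1}=T_{-v}$.

\begin{lemma}\label{eichler}
Every $\gamma\in\Gamma(V)$ with $\theta(\gamma)=1$ acts as an element of $\cE$.
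\end{lemma}
\begin{proof}
The reflections $\sigma_a=\tau_{e+af}$ normalize $\cE$. We have $\sigma_a\sigma_b=d(b/a)$, where $d(s)$ multiplies $e$ by $s$ and $f$ by $s^{-1}$ and fixes $V'$. For anisotropic $v\in V'$, evaluation on $e$, $f$ and $V'$ gives
\[
T_vT'_{v/Q(v)}T_v=\tau_v\sigma_{Q(v)}.
\]
Comparing $v$ and $sv$ shows that $d(s^2)\in\cE$.

We claim that $\tau_u\in\cE\sigma_{Q(u)}$ for every anisotropic $u=ae+bf+v$. If $a=b=0$, this is the displayed formula. Otherwise $T_{-v/a}$ or $T'_{-v/b}$ moves $u$ into $Fe+Ff$, so $\tau_u$ is conjugate under $\cE$ to some $\sigma_{s^2Q(u)}$. This proves the claim. Now $\gamma$ is a product of an even number of vectors whose values multiply to a square. Hence it acts as some $d(s^2)$ modulo $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $R$ is a field, use Proposition \ref{orbit}. Otherwise take $\phi$ and $\gamma_\fp$ from Theorem \ref{spinor}. Put $H=\mathrm{Hom}_R(N,M)$, a finitely generated projective $R$-module spanning $\mathrm{Hom}_F(W,V)$. We seek $g\in\rO(V)$ with $g\phi-\lambda\in H$.

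(a) By Lemma \ref{eichler}, $\gamma_\fp$ acts as a word in the $T_v$ and $T'_v$ with parameters in $V'_\fp$. Approximating the parameters by vectors of $V'$, we obtain $g\in\cE$ with $g\phi-\lambda\in H_{(\fp)}$. For fixed $g$, this condition on $\fp$ defines an open subset of $\operatorname{Spec}R$. Finitely many such sets $U_1,\dots,U_k$, belonging to $g_1,\dots,g_k$, cover $\operatorname{Spec}R$.

Write all the $g_i$ as alternating words $T_{v_1}T'_{v_2}\cdots$ of one common length. This gives a polynomial map $g:F^s\to\rO(V)$ and points $t_i\in F^s$ with $g(t_i)=g_i$. Put $\Phi(t)=g(t)\phi-\lambda$. Clearing denominators, choose a nonzero $a\in R$ such that, for all $i$,
\[
at_i\in R^s,\qquad a\Phi(t_i)\in H,\qquad\Phi(t_i+aY)-\Phi(t_i)\in H[Y_1,\dots,Y_s].
\]
The ring $R/a^2R$ is zero or has dimension $0$, so every open cover of its spectrum is refined by a partition into open and closed sets. Hence there are $c_1,\dots,c_k\in R$ which reduce modulo $a^2$ to orthogonal idempotents with sum $1$, and such that $a\in\fp$ and $c_i\notin\fp$ imply $\fp\in U_i$. Put $t=\sum c_it_i$.

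If $a\in\fp$, take $i$ with $c_i\notin\fp$. In $R_{(\fp)}/a^2R_{(\fp)}$ we then have $c_i=1$ and $c_j=0$ for $j\ne i$. If $a\notin\fp$, take any $i$. In both cases $t-t_i\in aR_{(\fp)}^s$ and $\Phi(t_i)\in H_{(\fp)}$, so $\Phi(t)\in H_{(\fp)}$. As this holds for all $\fp$, we conclude that $\Phi(t)\in H$.

(b) After scaling, $\gamma_\fp\in\mathbf{Spin}(V)(F_\fp)$. For almost all $\fp$, both $\phi$ and $\lambda$ map $N$ into $M_\fp$, and then every element stabilizing $M_\fp$ satisfies the congruence at $\fp$. So the adelic points of $\mathbf{Spin}(V)$ satisfying all the congruences form a nonempty open set. Strong approximation over $R$ means that the $F$-points are dense in the adelic points taken over the nonzero primes of $R$. Hence this set contains an $F$-point.

(c) Write the finitely many isometries induced by the $\gamma_\fp$ as products of the same even number of reflections. Approximate the reflection vectors simultaneously by vectors of $V$.
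\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Write $h(x)=Q(x+v)-a$ with $v\in F^m$, and let $x\in S^m$ be a zero. If $x+v=0$, then $x\in R^m$. Otherwise $1\mapsto x+v$ is an embedding of the one-dimensional space $\langle a\rangle$ over $E$. Apply Theorem \ref{main}(b) with $M=R^m$, $N=R$ and $\lambda(1)=v$. The spin group of a non-degenerate form of dimension at least $3$ which is isotropic at a place of $T$ satisfies strong approximation over $R$, by \cite{Kn66,Pr}.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

\begin{proof}
Let $t\in F^\times$ be integral over $R$. The form $xy+t^2z^2$ embeds into $xy+z^2$ over the integral closure of $R$ in $E=F$. Comparing half-discriminants, an embedding over $R$ has determinant $\pm t$. Hence $t\in R$, and $R$ is integrally closed.

Suppose that $A=R_{(\fm)}$ is not a valuation ring. Under either hypothesis we find nonzero $a,b\in R$, an ideal $J\subseteq A$, and a monic polynomial $g=\sum g_iY^i\in R[Y]$ of odd degree $d$, such that:
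\begin{enumerate}
\item[(i)] every homogeneous polynomial over $A$ vanishing at $(a,b)$ has its coefficients in $J$;
\item[(ii)] $g$ has no root in $A/J$.
\end{enumerate}
If $A$ is Noetherian, it is normal of dimension at least $2$. So there is an $A$-regular sequence $a,b$ in $\fm^2$. Take $J=(a,b)$, for which (i) holds by \cite[Theorem 16.2]{Mat}, and take $g=Y^3-c$ with $c\in\fm\setminus\fm^2A$. If $R/\fm$ has an extension of odd degree $>1$, choose $a,b$ with $a/b,b/a\notin A$, and take $J=\fm A$. Then (i) holds by \cite[Theorem 67]{Kap}, since $A$ is local and integrally closed. Let $g$ lift an irreducible polynomial of odd degree $>1$.

In the variables $z_0,\dots,z_d,w_0,\dots,w_d$, put
\[
f_0=z_0^2,\quad f_i=z_0z_{i+1}-z_1z_i\ \ (0<i<d),\quad f_d=z_0\sum_{i=0}^dg_iz_i,\quad f_{d+1}=\sum_{i=0}^dz_iw_i.
\]
The form $Q=\sum_{i=0}^{d+1}a^{d+1-i}b^if_i$ is hyperbolic over $F$ because of the last term. The polynomial $g$ has a root $t$ in an extension of $F$ of odd degree, and $t$ is integral over $R$. At $z_i=t^i$, $w_i=0$ we have $Q=a^{d+1}$. So $Q=a^{d+1}$ has a solution over $R$. By (i), this solution satisfies $f_0=1$ and $f_1=\dots=f_d=0$ in $A/J$. Then $z_i=(z_0z_1)^iz_0$ and $g(z_0z_1)=0$ in $A/J$, contradicting (ii).

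The final assertion follows from this and Theorem \ref{main}(a).
\end{proof}

\subsection{Examples}

\begin{example}\label{dim2}
The ring $R=\mathbb Z+X\mathbb Q[[X]]$ is a Pr\"ufer domain of dimension $2$. Its localizations at maximal ideals are the rank two valuation rings $\mathbb Z_{(p)}+X\mathbb Q[[X]]$. The form
\[
Q=2x^2+xy+3y^2+Xzw
\]
is non-degenerate and isotropic. It does not represent $1$ over $R$, since setting $X=0$ would give an integer solution of $(4x+y)^2+23y^2=8$. On the other hand,
\[
Q(t^2,t,0,0)-1=(2t-1)(t^3+t^2+2t+1).
\]
So $Q$ represents $1$ over the integral closure of $R$ in a cubic extension. Thus Theorem \ref{main}(a) fails in dimension $2$, even for $\lambda=0$.
\end{example}

\begin{example}\label{prim}
The form $x^2-9y^2+3z^2$ is isotropic over $\mathbb Q$. Every integral solution of $x^2-9y^2+3z^2=9$ has $x=3v$ and $z=3w$. Then $v^2\equiv1+y^2\pmod3$ forces $3\mid y$, so no solution is primitive.

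Let $t^3=t+1$. The primes $2$ and $3$ are inert in $\mathbb Z[t]$, and the unit $t$ has order $7$ modulo $2$ and order $13$ modulo $3$. Hence
\[
x=\tfrac32(t^7+t^{-7}),\qquad y=\tfrac12(t^7-t^{-7}),\qquad z=0
\]
is a solution over $\mathbb Z[t]$ with $y$ prime to $3$. It is therefore primitive.
\end{example}

\begin{thebibliography}{99}
\bibitem{Be1} C.~N. Beli, \emph{Representations of quadratic lattices over dyadic local fields}, arXiv:1905.04552.
\bibitem{Be2} C.~N. Beli, \emph{Relative integral spinor norm groups over dyadic local fields}, arXiv:2603.01671.
\bibitem{CO} W.~K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, arXiv:1208.6060.
\bibitem{DKKY} N. Daans, V. Kala, J. Kr\'asensk\'y and P. Yatsyna, \emph{Failures of integral Springer's theorem}, Proc. Amer. Math. Soc. 153 (2025), 2369--2379.
\bibitem{EH} A.~G. Earnest and J.~S. Hsia, \emph{Spinor genera under field extensions I}, Acta Arith. 32 (1977), 115--128; \emph{II}, Amer. J. Math. 100 (1978), 523--538.
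\bibitem{Ei} M. Eichler, \emph{Quadratische Formen und orthogonale Gruppen}, Springer, 1952.
\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.
\bibitem{GN} P. Gille and E. Neher, \emph{Springer's odd degree extension theorem for quadratic forms over semilocal rings}, Indag. Math. 32 (2021), 1290--1310.
\bibitem{He} Z. He, \emph{Arithmetic Springer theorem and $n$-universality under field extensions}, arXiv:2312.09560.
\bibitem{HSX} J.~S. Hsia, Y.~Y. Shao and F. Xu, \emph{Representations of indefinite quadratic forms}, J. Reine Angew. Math. 494 (1998), 129--140.
\bibitem{HLX} Y. Hu, J. Liu and F. Xu, \emph{Integral Springer theorem for quadratic lattices under base change of odd degree}, arXiv:2410.10311.
\bibitem{Kap} I. Kaplansky, \emph{Commutative rings}, revised ed., Univ. of Chicago Press, 1974.
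\bibitem{Kne} M. Knebusch, \emph{Ein Satz \"uber die Werte von quadratischen Formen \"uber K\"orpern}, Invent. Math. 12 (1971), 300--303.
\bibitem{Kn56} M. Kneser, \emph{Klassenzahlen indefiniter quadratischer Formen in drei oder mehr Ver\"anderlichen}, Arch. Math. 7 (1956), 323--332.
\bibitem{Kn66} M. Kneser, \emph{Strong approximation}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 187--196.
\bibitem{Kn02} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.
\bibitem{Loos} O. Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460, Springer, 1975.
\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.
\bibitem{Pr} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977), 553--572.
\bibitem{Spr} T.~A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris 234 (1952), 1517--1519.
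\bibitem{Wall} G.~E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. IH\'ES 1 (1959), 7--23.
\bibitem{Xu} F. Xu, \emph{Arithmetic Springer theorem on quadratic forms under field extensions of odd degree}, Contemp. Math. 249, Amer. Math. Soc., 1999, 175--197.
\end{thebibliography}

\end{document}
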